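\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defn*}{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\JJ}{\mathbb J}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\db}{\bar\partial}
\newcommand{\Db}{\bar D}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\id}{\mathrm{Id}}
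\newcommand{\vol}{\mathrm{vol}}
\newcommand{\HN}{\mathrm{HN}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The Kobayashi-Hitchin correspondence]{The Kobayashi-Hitchin correspondence on arbitrary compact bi-Hermitian and generalized complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kobayashi-Hitchin correspondence for $I_\pm$-holomorphic bundles on every compact bi-Hermitian manifold, and for generalized holomorphic bundles on every compact generalized complex manifold. Both follow from one theorem, which removes the Gauduchon, orientation and integrability hypotheses from the correspondence of Hu, Moraru and Seyyedali. We also show that semistability is equivalent to the existence of approximate solutions, and we compute the infimum of the mean curvature of an unstable bundle from its Harder-Narasimhan polygon. An example shows that the degree governing the problem cannot in general be recovered from the two classical degrees.
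\end{abstract}

\maketitle

\section{Introduction}

An \emph{almost bi-Hermitian manifold} is a Riemannian manifold $(M,g)$ with two orthogonal almost complex structures $I_+$ and $I_-$. It is \emph{bi-Hermitian} when both are integrable. This paper concerns canonical metrics on vector bundles that carry a Cauchy-Riemann operator for each of the two structures. Generalized holomorphic bundles are the main examples.

\subsection{Motivation}
A holomorphic bundle on a compact Gauduchon manifold has a Hermitian-Einstein metric exactly when it is polystable. This is due to Narasimhan-Seshadri, Donaldson, Uhlenbeck-Yau, Buchdahl and Li-Yau; see \cite{UY,LT}. Starting from an equation of Hitchin \cite{Hit}, Hu, Moraru and Seyyedali \cite{HMS} proved the analogous theorem on a compact bi-Hermitian manifold of real dimension $2n$ whose fundamental forms satisfy
\begin{equation}\label{eq:G}
dd^c_+\omega_+^{n-1}=dd^c_-\omega_-^{n-1}=0,\qquad \omega_+^n=\omega_-^n .
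\end{equation}
Their theorem was extended to semistable bundles by Zhang \cite{Zh} and to quiver bundles by Hu and Huang \cite{HH}, still for metrics that are Gauduchon for both structures. Goto \cite{Go} proved a correspondence on generalized K\"ahler manifolds of symplectic type, for an equation defined by a pure spinor.

Two problems remain. The first is to remove \eqref{eq:G}. For one complex structure, the Gauduchon condition can be arranged by a conformal change \cite{Ga}. For two it cannot, as we show in \S\ref{sect:Hopf}. The second problem, raised in \cite[\S1.1]{HMS}, is to find a notion of stability for generalized holomorphic bundles on an arbitrary generalized complex manifold. Such a manifold always has a compatible almost bi-Hermitian structure, but it may have no complex or symplectic structure at all \cite{CG}. We solve both problems on compact manifolds.

\subsection{Objects of study}
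Let $(M,g,I_+,I_-)$ be a compact almost bi-Hermitian manifold, and fix $\alpha\in(0,1)$.

\begin{defn*}
An \emph{$I_\pm$-bundle} is a complex vector bundle $V$ with two $\CC$-linear operators $\db_\pm:C^\infty(V)\to C^\infty(V\otimes T^{0,1}_\pm M)$ satisfying the Leibniz rule. It is \emph{$I_\pm$-holomorphic} if $I_\pm$ are integrable and $\db_\pm^2=0$.
\end{defn*}

A Hermitian metric $h$ on $V$ determines unitary connections $\nabla_\pm$ with $(0,1)$-parts $\db_\pm$. If $F_\pm$ are their curvatures, the \emph{$\alpha$-mean curvature} is
\[
K^h:=\ii\,\bigl(\alpha\Lambda_+F_++(1-\alpha)\Lambda_-F_-\bigr).
\]
We call $h$ \emph{$\alpha$-Hermitian-Einstein} if $K^h=\lambda\,\id_V$ for a real constant $\lambda$. When $\omega_+^n=\omega_-^n$, this is the equation of \cite{HMS}.

In \cite{HMS} the degree is a weighted sum of two classical degrees. We instead integrate $\tr K^h$ against the unique smooth probability measure $\nu$ for which the result is independent of $h$. Stability is tested on \emph{weak subbundles}, that is, subbundles of Sobolev class $L^2_1$ preserved by both operators. Their ranks and degrees define a Harder-Narasimhan polygon, with slopes $\mu_1\ge\dots\ge\mu_r$, where $r=\rk V$. The precise definitions are in \S\ref{subsect:degree}.

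\subsection{Main results}

\begin{theorem*}[Theorem \ref{thm:main}]
Let $V$ be an $I_\pm$-bundle on any compact almost bi-Hermitian manifold. Then $V$ has an $\alpha$-Hermitian-Einstein metric if and only if it is $\alpha$-polystable. Moreover, for every $V$ and $1\le p<\infty$,
\begin{gather*}
\inf_h\max_M\|K^h-\mu_\alpha(V)\|_{op}=\max\{\mu_1-\mu_\alpha(V),\ \mu_\alpha(V)-\mu_r\},\\
\inf_h\int_M\tr|K^h|^p\,d\nu=\sum_{k=1}^r|\mu_k|^p .
\end{gather*}
In particular, approximate solutions exist if and only if $V$ is $\alpha$-semistable.
\end{theorem*}

In the geometric cases, Sobolev spaces are not needed to state the stability condition.

\begin{theorem*}[Theorem \ref{thm:reg}]
Suppose that $V$ is $I_\pm$-holomorphic, or generalized holomorphic, or real-analytic. Then its weak subbundles are exactly the smooth invariant subbundles defined outside a closed set $S$ of finite $(2n-4)$-dimensional Hausdorff measure. The smallest such $S$ lies in the locus where $\rk_\RR(I_+-I_-)\le 2n-4$.
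\end{theorem*}

\begin{corollary*}[Corollary \ref{cor:GC}]
On any compact generalized complex manifold, with any compatible generalized metric, a generalized holomorphic bundle has an $\alpha$-Hermitian-Einstein metric if and only if it is $\alpha$-polystable.
\end{corollary*}

Under \eqref{eq:G}, our stability agrees with that of \cite{HMS} (Remark \ref{rem:HMS}), so their theorem is a special case. The second theorem addresses their question about the singularities of subsheaves. It also settles the real-analytic case of a question on pseudoholomorphic maps left open by Caniato \cite{Ca} (Remark \ref{rem:Ca}). For general smooth non-integrable data we do not prove regularity of weak subbundles, and the first theorem does not need it.

There are several precedents with a single geometric structure. De Bartolomeis and Tian \cite{dBT} treated one almost complex structure with a Gauduchon metric, and Wu and Zhang \cite{WZ} treated harmonic metrics for non-flat connections. For holomorphic bundles on Gauduchon manifolds, the semistable case is due to Nie and Zhang \cite{NZ}. Convergence of the mean curvature to the Harder-Narasimhan slopes is due in that setting to Li, Zhang and Zhang \cite{LZZ}, following work in the K\"ahler case that goes back to Atiyah and Bott. Like \cite{NZ,LZZ}, we combine the continuity path of \cite{UY} with Simpson's rescaling argument \cite{Si}. The points particular to our setting are the choice of $\nu$, a proof that the degree of a weak subbundle is well defined without any regularity theory, and the use of local complex structures other than $I_\pm$.

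\subsection{Plan of the paper}
In \S\ref{sect:GC} we relate generalized holomorphic bundles to $I_\pm$-bundles. In \S\ref{sect:stab} we define stability, prove the regularity theorem and state the correspondence. The example is in \S\ref{sect:Hopf}, and the correspondence is proved in \S\ref{sect:proof}.

\medskip\noindent
{\bf Convention.} The manifold $M$ is compact, connected, without boundary and of dimension $2n$. We write $T^\pm_{0,1}M$ for vectors and $T_\pm^{0,1}M$ for forms. The Sobolev space with $k$ derivatives in $L^p$ is $L^p_k$, and $\HH^d$ is Hausdorff measure. For endomorphisms, $|\cdot|$ is the Hilbert-Schmidt norm and $\|\cdot\|_{op}$ the operator norm, except that $\tr|K|^p$ denotes the sum of the $p$-th powers of the absolute values of the eigenvalues. We often omit $\id_V$.

\section{Generalized holomorphic bundles}\label{sect:GC}

We recall the notions we need from \cite{Gu}. No generalized K\"ahler structure is assumed.

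\subsection{Generalized geometry}
Give $\TT M=TM\oplus T^*M$ its natural pairing and its Courant-Dorfman bracket, possibly twisted by a closed $3$-form. A \emph{generalized complex structure} is an orthogonal complex structure $\JJ$ on $\TT M$ whose $\ii$-eigenbundle $L$ is involutive.

A \emph{compatible generalized metric} is a $\JJ$-invariant maximal positive-definite subbundle $C_+\subset\TT M$. One always exists: $\JJ$ and the pairing define a Hermitian form of signature $(n,n)$, and the maximal positive subspaces of such a form make up a contractible space. Put $C_-=C_+^\perp$. Then $C_\pm$ are the graphs of $b\pm g$, for a $2$-form $b$ and a Riemannian metric $g$. The projections $C_\pm\to TM$ carry $\JJ$ to $g$-orthogonal almost complex structures $I_\pm$. We have $\bar L=\bar\ell_+\oplus\bar\ell_-$, where $\bar\ell_\pm=\bar L\cap(C_\pm\otimes\CC)$ projects isomorphically onto $T^\pm_{0,1}M$.

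\subsection{Holomorphic bundles}
A \emph{derivation} of $V$ with \emph{symbol} a complex vector field $X$ is a $\CC$-linear operator $\XX$ on sections with $\XX(\varphi v)=X(\varphi)v+\varphi\XX v$. A \emph{generalized holomorphic structure} on $V$ is a flat $\bar L$-connection. That is, it assigns to each section $e$ of $\bar L$ a derivation $\bar{\mathcal D}_e$ whose symbol is the vector part of $e$, in a way that is linear over functions and preserves brackets. Restricting it to $\bar\ell_\pm$ makes $V$ an $I_\pm$-bundle, and each $\bar{\mathcal D}_e$ has the form $\db_{+,X}+\db_{-,Y}$.

Neither $I_+$ nor $I_-$ need be integrable. The following consequence of Bailey's theorem takes the place of integrability; compare \cite{Wa}.

\begin{prop}\label{prop:Bailey}
Let $V$ be generalized holomorphic. Near each point there are a complex structure $I$ and an $I$-holomorphic structure $\db$ on $V$ such that each $\db_Z$, for $Z$ of type $(0,1)$, equals $\bar{\mathcal D}_e$ for a section $e$ of $\bar L$.
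\end{prop}

\begin{proof}
By \cite{Ba}, a generalized complex structure is locally equivalent, by a diffeomorphism and a $2$-form transformation, to the product of a symplectic manifold $(U_1,\omega)$ and a holomorphic Poisson manifold $(U_2,\sigma)$. The equivalence respects brackets and the projection to the tangent bundle. So we may assume
\[
\bar L=\{X+\ii\,\iota_X\omega: X\in TU_1\otimes\CC\}\oplus T_{0,1}U_2\oplus\operatorname{graph}(\sigma).
\]
Shrink $U_1$, give it any integrable complex structure, and let $I$ be the product structure. Since $\omega$ is closed, $\{Z+\ii\,\iota_Z\omega: Z\in T_{0,1}(U_1\times U_2)\}$ is an involutive subbundle of $\bar L$. The restriction of $\bar{\mathcal D}$ to it is a flat $(0,1)$-connection, that is, a holomorphic structure.
\end{proof}

\section{Stability and the Kobayashi-Hitchin correspondence}\label{sect:stab}

In this section $V$ is an $I_\pm$-bundle of rank $r$ on an almost bi-Hermitian manifold.

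\subsection{The mean curvature and the measure}
We use a notation that treats both structures at once. Locally, let $Z_1,\dots,Z_n$ be $\sqrt\alpha$ times a unitary frame of $T^+_{1,0}M$, and let $Z_{n+1},\dots,Z_{2n}$ be $\sqrt{1-\alpha}$ times a unitary frame of $T^-_{1,0}M$. Let $D_j=D_j^h$ and $\Db_j$ be the covariant derivatives along $Z_j$ and $\bar Z_j$, taken with $\nabla_+$ for $j\le n$ and with $\nabla_-$ for $j>n$. The $\Db_j$ do not depend on $h$. Derivations act on $\operatorname{End}V$ by commutators, and $(\Db_jA)^*=D_j(A^*)$. We write $D=(D_j)$, $\Db=(\Db_j)$ and $|\Db A|^2=\sum_j|\Db_jA|^2$.

The vector field $\sum_{j\le n}[Z_j,\bar Z_j]$ is imaginary, so it equals $\sum_{j\le n}(\bar c_j\bar Z_j-c_jZ_j)$ for some functions $c_j$. Define $c_j$ for $j>n$ in the same way, and set
\[
\delta\theta=\sum_j(c_j-\Db_j)\theta_j,\qquad \delta'\theta=\sum_j(\bar c_j-D_j)\theta_j .
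\]
Invariantly, $\delta$ sends a pair $(\theta_+,\theta_-)$ of $(1,0)$-forms to $\ii(\alpha\Lambda_+\db_+\theta_++(1-\alpha)\Lambda_-\db_-\theta_-)$. In a unitary frame $(e_j)$ we have $\ii\Lambda F=\sum F(e_j,\bar e_j)$. Hence, with no integrability assumption,
\begin{equation}\label{eq:K}
K^h=\sum_j\bigl([D_j,\Db_j]+c_jD_j-\bar c_j\Db_j\bigr)=\delta D-\delta'\Db .
\end{equation}
Likewise $\delta D-\delta'\Db$ equals $[K^h,\cdot\,]$ on endomorphisms and vanishes on functions. For a positive $h$-self-adjoint $f$, the metric $hf:=h(f\cdot,\cdot)$ has $D^{hf}=D^h+f^{-1}D^hf$ on $V$. Therefore
\begin{equation}\label{eq:change}
K^{hf}=K^h+\delta(f^{-1}D^hf).
\end{equation}

On functions put $P:=\delta D=\delta'\Db$. This operator is real and kills constants. Its principal part is that of $-\frac12\Delta_g$, where $\Delta_g=\operatorname{div}\operatorname{grad}$. The next lemma is Gauduchon's argument \cite{Ga}, applied to $P$.

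\begin{lemma}\label{lem:nu}
There is a unique smooth positive probability measure $\nu$ on $M$ with $\int_MPv\,d\nu=0$ for all $v\in C^\infty(M)$.
\end{lemma}

\begin{proof}
By the strong maximum principle, $Pv\ge0$ forces $v$ to be constant. Since $P$ has index zero, $\ker P^*$ is spanned by one smooth real function $\rho$, and the image of $P$ is $\rho^\perp$. This image contains no nonzero nonnegative function, so $\rho$ does not change sign. Take $\rho\ge0$. The strong maximum principle for $P^*$ gives $\rho>0$, and $\nu$ is the normalization of $\rho\,\vol_g$.
\end{proof}

\subsection{Weak subbundles and their degree}\label{subsect:degree}
Consider a measurable family $E$ of subspaces $E_x\subset V_x$, up to null sets, whose $h$-orthogonal projection $\pi$ lies in $L^2_1$. Its rank is constant, because $\tr\pi$ is an integer-valued $L^2_1$ function. Put $q=1-\pi$. We say that a derivation $\XX$ \emph{preserves} $E$ if $q(\XX\pi)=0$ almost everywhere.

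\begin{defn}
Such a family $E$ is a \emph{weak subbundle} if all the derivations $\db_{\pm,X}$ preserve it, that is, if $q\Db\pi=0$.
\end{defn}

Below we multiply distributions of class $L^2_{-1}$ by $\pi$ or $q$. These products are distributions, defined by the duality with $L^2_1$. With this meaning, the Leibniz rule holds for the product of a bounded $L^2_1$ section and an $L^2$ section, as one sees by smoothing the second factor.

\begin{lemma}\label{lem:weak}
The conditions that $\pi\in L^2_1$ and that $\XX$ preserves $E$ do not depend on $h$. If $\XX$ and $\YY$ preserve $E$, then $\XX\pi=\pi(\XX\pi)q$, and $[\XX,\YY]$ preserves $E$.
\end{lemma}

\begin{proof}
The projection $\pi'$ for another metric is a smooth function of $(x,\pi(x))$, so it lies in $L^2_1$. From $\pi'=\pi\pi'$ we get $\XX\pi'=(\XX\pi)\pi'+\pi\XX\pi'$, whose image lies in $E$ if that of $\XX\pi$ does. Differentiating $\pi^2=\pi$ gives
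\begin{equation}\label{eq:offdiag}
\pi(\XX\pi)\pi=q(\XX\pi)q=0
\end{equation}
for every derivation. So $\XX\pi=\pi(\XX\pi)q$ when $\XX$ preserves $E$. Finally, applying $\YY$ to $q\XX\pi=0$ gives $q\YY\XX\pi=(\YY\pi)(\XX\pi)=0$. Exchange $\XX$ and $\YY$ and subtract.
\end{proof}

\begin{defn}
The \emph{$\alpha$-degree} of a weak subbundle $E$ is
\begin{equation}\label{eq:deg}
\deg_\alpha E:=\int_M\bigl(\tr(\pi K^h)-|\Db\pi|_h^2\bigr)\,d\nu .
\end{equation}
For $E\ne0$, its \emph{$\alpha$-slope} is $\mu_\alpha(E):=\deg_\alpha E/\rk E$.
\end{defn}

Where $E$ is smooth, the integrand is the trace of the $\alpha$-mean curvature of $h|_E$, by the Gauss-Codazzi formula.

\begin{prop}\label{prop:deg}
The $\alpha$-degree of a weak subbundle does not depend on $h$.
\end{prop}

\begin{proof}
Put $\beta_j=\Db_j\pi$, so that $\beta_j=\pi\beta_jq$ and $D_j\pi=\beta_j^*$. Put $R=\sum_j[\beta_j,\beta_j^*]$ and $K=K^h$. Applying $\delta$ to $\pi D\pi=0$ and $\delta'$ to $q\Db\pi=0$ gives
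\[
\pi\,\delta D\pi=\sum_j\beta_j\beta_j^*,\qquad q\,\delta'\Db\pi=-\sum_j\beta_j^*\beta_j .
\]
Since $\delta D\pi-\delta'\Db\pi=[K,\pi]$, we obtain $\delta D\pi=R+qK\pi$ as distributions. For a smooth self-adjoint $\eta$, it follows that
\begin{equation}\label{eq:Ptr}
P\tr(\pi\eta)=\tr\bigl((R+qK\pi)\eta\bigr)+\tr(\pi\,\delta D\eta)-N,
\end{equation}
where $N=\sum_j\tr(\beta_j^*\Db_j\eta+\beta_jD_j\eta)$.

Any two metrics are joined by a path $h_t=he^{t\eta}$. The projections $\pi_t$ form a $C^1$ path in $L^2_1\cap L^\infty$, being a smooth function of $(t,x,\pi(x))$. As $h$ is arbitrary, it suffices to show that \eqref{eq:deg} has zero derivative at $t=0$. By \eqref{eq:change}, $\dot K=\delta D\eta$. Differentiating the orthogonality of $E$ and $\ker\pi_t$ gives $\dot\pi=\pi\eta q$. Hence
\[
\dot\beta_j=\beta_j\eta q+\pi(\Db_j\eta)q-\pi\eta\beta_j,\qquad
2\operatorname{Re}\sum_j\tr(\dot\beta_j\beta_j^*)=N-2\tr(R\eta).
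\]
The $h_t$-adjoint of a fixed endomorphism $A$ has derivative $[A^*,\eta]$, which adds $\tr(R\eta)$ to the derivative of $|\Db\pi_t|^2_{h_t}$. That derivative is therefore $N-\tr(R\eta)$. So the integrand of \eqref{eq:deg} has derivative
\[
\tr(qK\pi\eta)+\tr(\pi\,\delta D\eta)-N+\tr(R\eta).
\]
By \eqref{eq:Ptr}, this $L^1$ function is the distribution $P\tr(\pi\eta)$. Its integral against $\nu$ is zero.
\end{proof}

\begin{defn}
The bundle $V$ is \emph{$\alpha$-stable} if $\mu_\alpha(E)<\mu_\alpha(V)$ for all weak subbundles with $0<\rk E<r$, and \emph{$\alpha$-semistable} if the non-strict inequality holds. It is \emph{$\alpha$-polystable} if it is a direct sum of smooth $\alpha$-stable $I_\pm$-bundles of equal slope.
\end{defn}

By \eqref{eq:deg}, the degrees of weak subbundles are bounded above. The \emph{Harder-Narasimhan polygon} is the least concave function $\HN$ on $[0,r]$ with $\HN(\rk E)\ge\deg_\alpha E$ for all $E$. It is piecewise linear, with endpoints $(0,0)$ and $(r,\deg_\alpha V)$. Its slopes are $\mu_k:=\HN(k)-\HN(k-1)$. They all equal $\mu_\alpha(V)$ exactly when $V$ is $\alpha$-semistable.

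\subsection{Singularities of weak subbundles}
A \emph{singular subbundle} is a smooth subbundle of $V|_{M\setminus S}$ preserved by $\db_+$ and $\db_-$, where $S$ is closed and $\HH^{2n-4}(S)<\infty$. For $n=1$ this means $S=\emptyset$.

\begin{theorem}\label{thm:reg}
Assume one of the following:
\begin{enumerate}
\item[(a)] $I_+$ is integrable and $\db_+^2=0$;
\item[(b)] $V$ comes from a generalized holomorphic bundle as in \S\ref{sect:GC};
\item[(c)] $I_+$ and $\db_+$ are real-analytic in suitable local coordinates and frames.
\end{enumerate}
Then weak subbundles and singular subbundles are the same, up to null sets. The set $S$ of points near which a weak subbundle is not smooth is locally an analytic set of complex codimension at least two, for some local complex structure. At each point of $S$ we have $\rk_\RR(I_+-I_-)\le2n-4$.
\end{theorem}

We use the regularity theorem of Uhlenbeck and Yau in its local form: \emph{an $L^2_1$ map from a ball in $\CC^n$ to a complex Grassmannian that satisfies the Cauchy-Riemann equations almost everywhere agrees almost everywhere with a meromorphic map} \cite{UY}; see also \cite{Po}. The next lemma lets us apply it. In case (c), its proof is a version of the splitting argument for analytic singular foliations \cite{Na}.

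\begin{lemma}\label{lem:local}
Under (a), (b) or (c), near each point $x$ there are a complex structure $I$ and an $I$-holomorphic structure $\db$ on $V$ such that each $\db_Z$ is a finite combination, with smooth coefficients, of derivations $\db_{\pm,X}$ and their iterated commutators.
\end{lemma}

\begin{proof}
Case (a) is clear, and case (b) is Proposition \ref{prop:Bailey}. In case (c), complexify the coordinates. The germs at $x$ of analytic derivations then form a free module of finite rank over the Noetherian local ring $\CC\{w_1,\dots,w_{2n}\}$. Choose an analytic frame $X_1,\dots,X_n$ of $T^+_{0,1}M$. Let $\mathcal A$ be the submodule generated by the $\db_{+,X_j}$ and their iterated commutators. It is closed under commutators.

We construct commuting $\YY_1,\dots,\YY_n\in\mathcal A$ whose symbols at $x$ are $X_1(x),\dots,X_n(x)$. Suppose that $\YY_1,\dots,\YY_k$ have been found, with $0\le k<n$. By the holomorphic Frobenius theorem, there are holomorphic coordinates centred at $x$ on the complexification, and a frame of $V$, in which $\YY_j=\partial/\partial w_j$ for $j\le k$. Commutation with $\YY_j$ differentiates the coefficients of a derivation, so $\mathcal A$ is stable under this operation $\partial_j$. For $\XX\in\mathcal A$, $j\le k$ and every $N$, Taylor's formula gives
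\[
\XX|_{w_j=0}\equiv\sum_{l<N}\frac{(-w_j)^l}{l!}\,\partial_j^l\XX \pmod{w_j^N},
\]
where the left side is obtained by setting $w_j=0$ in the coefficients. By Krull's intersection theorem, applied to the quotient by $\mathcal A$, the left side lies in $\mathcal A$. Hence
\[
\YY_{k+1}:=\db_{+,X_{k+1}}\big|_{w_1=\dots=w_k=0}
\]
lies in $\mathcal A$. It commutes with $\YY_1,\dots,\YY_k$ and has the required symbol at $x$.

Now restrict to $M$. Near $x$, the symbols of the $\YY_j$ and their conjugates form a frame of $TM\otimes\CC$. The symbols commute, so they span the $(0,1)$-bundle of an integrable complex structure. The $\YY_j$ define a flat $(0,1)$-connection for it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Work on a ball $U$ as in Lemma \ref{lem:local}, with a $\db$-holomorphic frame. By Lemma \ref{lem:weak}, a weak subbundle is preserved by every $\db_Z$. It therefore defines a weakly holomorphic $L^2_1$ map to a Grassmannian, which is meromorphic by the Uhlenbeck-Yau theorem. The set $S\cap U$ is its indeterminacy locus. This is analytic of codimension at least two, so it has locally finite $\HH^{2n-4}$-measure.

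Conversely, a singular subbundle defined off $S'$ gives a holomorphic map from $U\setminus S'$ to a Grassmannian. Shiffman's theorem \cite{Sh} states that an analytic set of pure dimension $n$ in the complement of a closed $\HH^{2n-1}$-null set has analytic closure. Apply it to the graphs of the ratios of Pl\"ucker coordinates in $(U\setminus S')\times\PP^1$. It shows that the map is meromorphic on $U$. Its graph thus has locally finite volume, and this volume bounds the energy. So $\nabla_+\pi\in L^2(M\setminus S')$. Since $\pi$ is bounded and $\HH^{2n-1}(S')=0$, we get $\pi\in L^2_1(M)$.

For the last statement, let $W$ be a real vector field. The derivation
\[
\XX=\db_{+,\,I_+W-\ii W}-\db_{-,\,I_-W-\ii W}
\]
preserves the weak subbundle and has the real symbol $X=(I_+-I_-)W$. Where $X\neq0$, choose real coordinates and a frame with $\XX=\partial/\partial x_1$, and use the metric making this frame unitary. Then $q\,\partial_1\pi=0$, its adjoint and \eqref{eq:offdiag} give $\partial_1\pi=0$. So $S$ is invariant under the flow of $X$. If $I_+-I_-$ has rank $d$ at $x\in S$, composing $d$ such flows gives an embedded $d$-dimensional disc in $S$. Hence $d\le2n-4$.
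\end{proof}

\begin{remark}\label{rem:HMS}
Let $V$ be $I_\pm$-holomorphic. Applying case (a) to each structure identifies weak subbundles with pairs $(\mathcal F_+,\mathcal F_-)$ of saturated coherent subsheaves of $(V,\db_\pm)$ that agree almost everywhere. If \eqref{eq:G} holds, then $d\nu=\vol_g/\mathrm{Vol}(M)$, and the Chern-Weil formula for saturated subsheaves \cite[\S3.4]{LT} gives
\[
\deg_\alpha E=\frac{2\pi}{(n-1)!\,\mathrm{Vol}(M)}\bigl(\alpha\deg_+\mathcal F_++(1-\alpha)\deg_-\mathcal F_-\bigr).
\]
Saturation does not decrease $\deg_\pm$. So our stability is that of \cite{HMS} in this case.
\end{remark}

\begin{remark}\label{rem:Ca}
The proof of Theorem \ref{thm:reg} is local. Apply case (c) to lines in a trivial bundle, with $I_+=I_-$. It shows that a weakly pseudoholomorphic $L^2_{1,\mathrm{loc}}$ map from a real-analytic almost complex $2n$-manifold to $\PP^N$ is locally meromorphic for some complex structure. Its singular set therefore has locally finite $\HH^{2n-4}$-measure. Caniato \cite{Ca} proved that this set is $(2n-4)$-rectifiable, also using finite generation of a module of analytic vector fields, and left local finiteness open for $n>2$. For smooth almost complex structures, a regularity statement appears in \cite{dBT}, while \cite{Ca} treats the problem as open. We make no use of that case.
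\end{remark}

\subsection{The correspondence}
We can now state the main theorem. Its proof occupies \S\ref{sect:proof}.

\begin{theorem}\label{thm:main}
Let $(M,g,I_+,I_-)$ be a compact almost bi-Hermitian manifold, $V$ an $I_\pm$-bundle of rank $r$, and $\alpha\in(0,1)$. Put $\lambda=\mu_\alpha(V)$.
\begin{enumerate}
\item $V$ has an $\alpha$-Hermitian-Einstein metric if and only if it is $\alpha$-polystable. The metric is unique up to automorphisms of $(V,\db_+,\db_-)$.
\item We have
\[
\inf_h\max_M\|K^h-\lambda\|_{op}=\max\{\mu_1-\lambda,\ \lambda-\mu_r\}.
\]
In particular, the infimum is zero if and only if $V$ is $\alpha$-semistable.
\item There are smooth metrics $h_i$ such that the eigenvalues of $K^{h_i}$, in decreasing order, converge to $\mu_1,\dots,\mu_r$ in $L^p$ for all $1\le p<\infty$. For these $p$,
\[
\inf_h\int_M\tr|K^h|^p\,d\nu=\sum_k|\mu_k|^p .
\]
\item Each vertex of $\HN$ equals $(\rk E,\deg_\alpha E)$ for exactly one weak subbundle $E$, and these subbundles form a filtration of $V$.
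\end{enumerate}
\end{theorem}

Combining this with Theorem \ref{thm:reg} gives the geometric statement.

\begin{corollary}\label{cor:GC}
Let $V$ be an $I_\pm$-holomorphic bundle on a compact bi-Hermitian manifold, or a generalized holomorphic bundle on a compact generalized complex manifold with a compatible generalized metric. Then Theorem \ref{thm:main} holds with singular subbundles in place of weak subbundles. If $\rk_\RR(I_+-I_-)\ge2n-2$ everywhere, it holds with smooth invariant subbundles defined on all of $M$. \qed
\end{corollary}

\section{An example built from a Hopf surface}\label{sect:Hopf}

We show that even the integrable case of Theorem \ref{thm:main} needs a new degree, and cannot be reduced to \eqref{eq:G} by a conformal change.

Let $M$ be bi-Hermitian with $n\geq2$. Write $P=\alpha P_++(1-\alpha)P_-$, where $P_\pm=\ii\Lambda_\pm\db_\pm\partial_\pm$. Let $\nu_\pm=\rho_\pm\vol_g$ be the measures that the proof of Lemma \ref{lem:nu} associates to $P_\pm$. Integration by parts shows that $\rho_\pm^{1/(n-1)}g$ is, up to scale, the $I_\pm$-Gauduchon metric conformal to $g$. So the conformal class contains a metric that is Gauduchon for both structures exactly when $\nu_+=\nu_-$.

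\begin{prop}\label{prop:line}
Suppose that $\nu_+\neq\nu_-$. Then every real number is the $\alpha$-degree of an $I_\pm$-holomorphic line bundle that is holomorphically trivial for each of $I_+$ and $I_-$.
\end{prop}

\begin{proof}
For a real function $v$, let $\mathcal L_v$ be $M\times\CC$ with the operators $\db_+$ and $e^{-v}\circ\db_-\circ e^v$. The constant metric has mean curvature $-2(1-\alpha)P_-v$, so
\[
\deg_\alpha\mathcal L_v=-2(1-\alpha)\int_MP_-v\,d\nu .
\]
If this linear function of $v$ vanished, $\nu$ would annihilate the images of $P_-$ and $P$, and hence that of $P_+$. Then $\nu_+=\nu=\nu_-$.
\end{proof}

If $\deg_\alpha\mathcal L_v\ne0$, then $\mathcal L_0\oplus\mathcal L_v$ has no $\alpha$-Hermitian-Einstein metric, even approximately. Yet it is polystable for any degree computed from the isomorphism classes of the two holomorphic structures separately. The hypothesis of Proposition \ref{prop:line} does occur.

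\begin{example}
Let $H=(\CC^2\setminus0)/(z\sim ez)\cong(\RR/\ZZ)\times S^3$, with $t=\log|z|$ and $g_H=|dz|^2/|z|^2$. Let $I_+$ be the standard structure. Let $I_-$ be its pullback by quaternionic inversion, an isometry that reverses $t$. Up to normalization, this is the structure studied in \cite[\S4]{HMS}. We have $P_+^H=-\frac12|z|^2\Delta_{\RR^4}$, and so
\[
P^H_\pm=-\tfrac12\Delta_H\mp\partial_t .
\]
Let $T$ be the flat square torus with coordinate $x+\ii y$, where $x,y\in\RR/\ZZ$. Give $M=H\times T$ the two product complex structures and the metric
\[
g=e^{-\psi}g_H+g_T,\qquad \psi=\cos(2\pi t)\cos(2\pi x).
\]
Then $P_\pm=e^\psi P_\pm^H-\frac12\Delta_T$. Suppose that $\nu_+=\nu_-=\rho\,\vol_H\vol_T$. Taking the adjoints of $P_+-P_-$ and $P_++P_-$ gives
\[
\partial_t(e^\psi\rho)=0,\qquad \Delta_H(e^\psi\rho)+\Delta_T\rho=0 .
\]
Averaging over $S^3$ and $y$ gives a positive solution $\rho(t,x)$ of the same equations. They imply $\partial_x^2\rho=0$, so $\rho$ depends only on $t$. Then $\partial_t\psi=-\partial_t\log\rho$ is independent of $x$, which is false. Hence $\nu_+\ne\nu_-$.
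\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

Throughout, $\lambda=\mu_\alpha(V)$. Integrating the trace shows that this is the only possible Einstein constant.

The estimates come from one pointwise identity. It extends an identity used in \cite{NZ}, which corresponds to $\varphi(t)=t$ below. Put $\Psi(t)=(e^t-1)/t$. This function is positive and increasing, with $\Psi(0)=1$. For a smooth function $\varphi$, let $\varphi[t,t']=(\varphi(t)-\varphi(t'))/(t-t')$, with $\varphi[t,t]=\varphi'(t)$.

\begin{lemma}\label{lem:id}
Let $s$ be smooth and $h$-self-adjoint, let $\Phi\in C^\infty(\RR)$, and put $\varphi=\Phi'$. At a given point, take matrix entries in a unitary eigenbasis of $s$, with eigenvalues $s_a$. Then
\[
\tr\bigl((K^{he^s}-K^h)\varphi(s)\bigr)=P\tr\Phi(s)+\sum_{a,b}\Psi(s_a-s_b)\,\varphi[s_a,s_b]\,|(\Db s)_{ab}|^2 .
\]
\end{lemma}

\begin{proof}
The formula for the derivative of a function of a Hermitian matrix gives
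\begin{equation}\label{eq:DK}
(\Db_j\varphi(s))_{ab}=\varphi[s_a,s_b](\Db_js)_{ab},
\end{equation}
and similarly for $D_j$. So $\theta=e^{-s}De^s$ has entries $(\theta_j)_{ba}=\Psi(s_a-s_b)\overline{(\Db_js)_{ab}}$, and $\tr(\theta\varphi(s))=D\tr\Phi(s)$. Applying $\delta$ to the last equation gives
\[
P\tr\Phi(s)=\tr\bigl((\delta\theta)\varphi(s)\bigr)-\sum_j\tr\bigl(\theta_j\Db_j\varphi(s)\bigr).
\]
Now use \eqref{eq:change} and \eqref{eq:DK}.
\end{proof}

\subsection{$\alpha$-Hermitian-Einstein implies $\alpha$-polystability}\label{subsect:easy}
Suppose that $K^h=\lambda$. By Proposition \ref{prop:deg} we may compute degrees with $h$, and
\[
\deg_\alpha E=\lambda\rk E-\int_M|\Db\pi|^2d\nu\le\lambda\rk E .
\]
So $V$ is $\alpha$-semistable. If it is not $\alpha$-stable, then $\Db\pi=0$ for some $E$ with $0<\rk E<r$. Taking adjoints gives $\nabla_\pm\pi=0$, so $\pi$ is smooth. Then $V=E\oplus E^\perp$ as $I_\pm$-bundles, and both summands are $\alpha$-Hermitian-Einstein with constant $\lambda$. Induction on the rank shows that $V$ is $\alpha$-polystable.

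Suppose that $he^s$ is a second solution. Integrating Lemma \ref{lem:id} with $\varphi(t)=t$ against $\nu$ gives $\Db s=0$. So $e^{s/2}$ is an automorphism of $(V,\db_+,\db_-)$, and it pulls $h$ back to $he^s$.

\subsection{$\alpha$-polystability implies $\alpha$-Hermitian-Einstein}

\subsubsection{Summary of the proof and notation}
For a background metric $h_0$ and an $h_0$-self-adjoint unknown $s$, consider the equation of \cite{UY},
\begin{equation}\label{eq:eps}
K^{h_0e^s}=\lambda-\varepsilon s .
\end{equation}
As in \cite[\S3.2]{LT}, start with any metric $h'$, and put $s'=\lambda-K^{h'}$ and $h_0=h'e^{-s'}$. Then $s'$ solves \eqref{eq:eps} for $\varepsilon=1$. From now on, norms and $D$ refer to $h_0$ unless indicated, and $K_0=K^{h_0}$.

Let $J$ be the set of $\varepsilon\in(0,1]$ for which \eqref{eq:eps} has a smooth solution. We show that $J=(0,1]$ for every $V$. As $\varepsilon\to0$, we then obtain either an $\alpha$-Hermitian-Einstein metric or a destabilizing filtration.

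For any solution, Lemma \ref{lem:id} with $\varphi(t)=t$ gives $\frac12P|s|^2+\varepsilon|s|^2\le C_0|s|$, where $C_0=\max_M|K_0-\lambda|$. Evaluating at a maximum of $|s|$, we find
\begin{equation}\label{eq:C0}
\varepsilon\max_M|s|\le C_0 .
\end{equation}
In terms of $f=e^s$, equation \eqref{eq:eps} is the semilinear elliptic system
\begin{equation}\label{eq:f}
\delta Df+\sum_j(\Db_jf)f^{-1}(D_jf)=f(\lambda-K_0-\varepsilon\log f).
\end{equation}
Its positive solutions of class $L^p_2$, $p>2n$, are smooth by elliptic regularity.

\subsubsection{Openness of $J$}

\begin{prop}
The set $J$ is open in $(0,1]$.
\end{prop}

\begin{proof}
The map $f\mapsto f(K^{h_0f}-\lambda+\varepsilon\log f)$ sends positive self-adjoint sections of class $C^{2,1/2}$ to self-adjoint sections of class $C^{0,1/2}$. Its linearization at a solution has the scalar symbol of $P$, so it has index zero. By the implicit function theorem, it suffices to prove that it is injective.

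Let $\dot f$ be in the kernel, and let $\dot s$ be the corresponding variation of $s=\log f$. Put $h=h_0f$ and $\eta=f^{-1}\dot f$. Then $\eta$ is $h$-self-adjoint and $\delta D^h\eta+\varepsilon\dot s=0$. In an $h$-unitary eigenbasis of $s$ we have $\eta_{ba}=\Psi(s_a-s_b)\dot s_{ba}$. Therefore
\[
\tfrac12P\tr\eta^2=\tr(\eta\,\delta D^h\eta)-|\Db\eta|_h^2\le-\varepsilon\sum_{a,b}\frac{|\eta_{ab}|^2}{\Psi(s_a-s_b)} .
\]
The left side is nonnegative at a maximum of $\tr\eta^2$. Hence $\eta=0$.
\end{proof}

\subsubsection{Closedness of $J$}
We use a blow-up argument in the style of Donaldson \cite{Do}. It does not require $V$ to be simple.

\begin{prop}\label{prop:compact}
Let $s_i$ solve \eqref{eq:eps} with $\varepsilon_i\to\varepsilon\in[0,1]$, and suppose that $\max_M|s_i|$ is bounded. Then a subsequence converges in $C^1$ to a smooth solution for $\varepsilon$.
\end{prop}

\begin{proof}
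The endomorphisms $f_i=e^{s_i}$ and their inverses are uniformly bounded. It suffices to bound $m_i=\max_M|\nabla_+f_i|$. Indeed, \eqref{eq:f} then bounds $f_i$ in $L^p_2$ for all finite $p$, and we can pass to the limit.

Suppose that $m_i\to\infty$ along a subsequence, with the maximum attained at $x_i\to x_\infty$. Near $x_\infty$, choose a unitary frame and coordinates in which $g(x_\infty)$ is Euclidean. The functions $y\mapsto f_i(x_i+y/m_i)$ and their gradients are uniformly bounded. By \eqref{eq:f} and interior estimates, they are bounded in $L^p_2$ on every ball. A subsequence converges in $C^1_{\mathrm{loc}}$ to a positive Hermitian matrix function $f$ on $\RR^{2n}$. Both $f$ and $f^{-1}$ are bounded, $df(0)\ne0$, and
\[
\tfrac12\Delta f=\sum_j(Z_jf)^*f^{-1}(Z_jf)\ge0 .
\]
Here the $Z_j$ have constant coefficients and $\sum_jZ_j\bar Z_j=\frac12\Delta$. So $f$ is smooth, and differentiating $f^{-1}$ twice gives
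\[
\tfrac12\Delta(f^{-1})=\sum_jf^{-1}(Z_jf)f^{-1}(Z_jf)^*f^{-1}\ge0 .
\]

Let $G$ be any bounded Hermitian matrix function with $\Delta G\ge0$. Its means over $B_R(0)$ increase to a limit $\langle G\rangle$ as $R\to\infty$. The means over $B_R(y)$ have the same limit, because $G$ is bounded. Hence $G(y)\le\langle G\rangle$ for all $y$.

Put $A=\langle f\rangle$. Since $A-f\ge0$ and its means tend to zero, the means of $|A-f|$ tend to zero. It follows that $\langle f^{-1}\rangle=A^{-1}$. Thus $f\le A$ and $f^{-1}\le A^{-1}$. These force $f=A$, contradicting $df(0)\ne0$.
\end{proof}

By \eqref{eq:C0} and Proposition \ref{prop:compact}, $J$ is closed in $(0,1]$. Hence $J=(0,1]$.

\subsubsection{Destabilizing subbundles}\label{subsect:destab}
Suppose that $V$ has no $\alpha$-Hermitian-Einstein metric. Choose solutions $s_i$ with $\varepsilon_i\to0$. By Proposition \ref{prop:compact}, $l_i:=\max_M\|s_i\|_{op}\to\infty$. Put
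\[
u_i=s_i/l_i,\qquad h_i=h_0e^{s_i},\qquad K_i=K^{h_i}=\lambda-\varepsilon_il_iu_i .
\]
By \eqref{eq:C0}, the $K_i$ are uniformly bounded, and we may assume that $\varepsilon_il_i\to\tau\ge0$. Since $\int\tr K_i\,d\nu=r\lambda$, we have $\int\tr u_i\,d\nu=0$.

\begin{prop}\label{prop:limit}
A subsequence of $u_i$ converges almost everywhere to a self-adjoint $u\in L^2_1$ with the following properties.
\begin{enumerate}
\item The eigenvalues of $u$ are constant. Their distinct values $t_1<\dots<t_m$ satisfy $t_1<0<t_m$ and $\max\{-t_1,t_m\}=1$.
\item For $1\le k<m$, the projection $\pi_k$ onto the eigenspaces of $t_1,\dots,t_k$ defines a weak subbundle $E_k$, and
\begin{equation}\label{eq:lower}
\deg_\alpha E_k\ge\tr\bigl((\lambda-\tau u)\pi_k\bigr).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Theta\in C^\infty(\RR)$ and $\chi=\Theta'$, and write $y_a\in[-1,1]$ for the eigenvalues of $u_i$ at a point. Lemma \ref{lem:id} with $\Phi(t)=l_i\Theta(t/l_i)$ reads
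\begin{equation}\label{eq:star}
\tr\bigl((K_i-K_0)\chi(u_i)\bigr)=l_iP\tr\Theta(u_i)+\sum_{a,b}l_i\Psi\bigl(l_i(y_a-y_b)\bigr)\chi[y_a,y_b]\,|(\Db u_i)_{ab}|^2 .
\end{equation}
For fixed $\Theta$, the left side is uniformly bounded.

{\bf Step I}: \emph{the limit has constant eigenvalues.}
Take $\chi(t)=t$ and integrate against $\nu$. The weight $l_i\Psi(l_i(y_a-y_b))$ is always at least $(1-e^{-2l_i})/2$, and it is at least $l_i$ when $y_a\ge y_b$. Hence $\Db u_i$ is bounded in $L^2$, and
\begin{equation}\label{eq:small}
\int_M\sum_{y_a\ge y_b}|(\Db u_i)_{ab}|^2\,d\nu\le C/l_i .
\end{equation}
As $u_i$ is self-adjoint, it is bounded in $L^2_1$. Pass to a subsequence converging weakly in $L^2_1$ and almost everywhere to $u$. For each $d\geq1$, the derivative $\Db\tr u_i^d$ involves only diagonal entries of $\Db u_i$, so it tends to zero in $L^2$ by \eqref{eq:small}. The real functions $\tr u^d$ are therefore constant. So are the eigenvalues of $u$, and $\tr u=0$.

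{\bf Step II}: \emph{the limit has norm one.}
Take $\Theta\ge0$ convex and vanishing exactly on $[t_1,t_m]$. Then $v_i=\tr\Theta(u_i)$ tends to zero in $L^2$, and \eqref{eq:star} gives $Pv_i\le C/l_i$. The local maximum principle \cite[Theorem 9.20]{GT} yields
\[
\max_Mv_i\le C\bigl(\|v_i\|_{L^2}+1/l_i\bigr)\to0 .
\]
So the distance from the eigenvalues of $u_i$ to $[t_1,t_m]$ tends to zero uniformly. Since $\max_M\|u_i\|_{op}=1$, we get $\|u\|_{op}=1$. Together with $\tr u=0$, this proves (1).

{\bf Step III}: \emph{$E_k$ is a weak subbundle.}
Write $\pi=\pi_k$ and $q=1-\pi$. Take $\chi$ nondecreasing, equal to $0$ on $(-\infty,t_k]$ and to $1$ on $[t_{k+1},\infty)$. Then $w_i=\chi(u_i)$ tends to $q$ almost everywhere, and it is bounded in $L^2_1$ by \eqref{eq:DK}. So $q\in L^2_1$ and $w_i\to q$ weakly in $L^2_1$.

Fix $c\in(t_k,t_{k+1})$. Let $p_i^-$ and $p_i^+$ be the spectral projections of $u_i$ for $(-\infty,c)$ and $[c,\infty)$. They converge boundedly almost everywhere to $\pi$ and $q$. By \eqref{eq:DK} and \eqref{eq:small}, $p_i^+(\Db w_i)p_i^-\to0$ in $L^2$. The weak limit of this sequence is $-q(\Db\pi)\pi$, which therefore vanishes. With \eqref{eq:offdiag}, this gives $q\Db\pi=0$.

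{\bf Step IV}: \emph{the degree of $E_k$.}
Keep the same $\chi$, and let $B=\max\chi'$. For $z=y_a-y_b$ we have $0\le\chi[y_a,y_b]\le\min\{B,1/|z|\}$. On the other hand,
\[
l_i\Psi(l_iz)\ge\frac{1-e^{-l_i|z|}}{|z|}\ge(1-e^{-l_i/B})\min\{B,1/|z|\}.
\]
The second inequality is clear for $|z|\ge1/B$, and it follows for smaller $|z|$ because the middle term decreases in $|z|$. By \eqref{eq:DK}, the sum in \eqref{eq:star} is thus at least $(1-e^{-l_i/B})|\Db w_i|^2$. Integrating and using weak lower semicontinuity, we obtain
\[
\int_M|\Db\pi|^2d\nu\le\int_M\tr\bigl((\lambda-\tau u-K_0)q\bigr)d\nu=\int_M\tr\bigl((K_0-\lambda+\tau u)\pi\bigr)d\nu .
\]
The equality holds because $\tr(\lambda-\tau u-K_0)$ has integral zero. This is \eqref{eq:lower}.
\end{proof}

By \eqref{eq:lower}, $\mu_\alpha(E_1)\ge\lambda-\tau t_1\ge\lambda$, and $0<\rk E_1<r$. So a bundle without an $\alpha$-Hermitian-Einstein metric is not $\alpha$-stable. For an $\alpha$-polystable bundle, the orthogonal sum of solutions on the stable summands is a solution. With \S\ref{subsect:easy}, this proves Theorem \ref{thm:main}(1).

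\subsection{The Harder-Narasimhan polygon}
It remains to prove parts (2), (3) and (4).

\subsubsection{Lower bounds}
For any metric $h$, let $\kappa_1\ge\dots\ge\kappa_r$ be the eigenvalues of $K^h$, and put $\bar\kappa_a=\int\kappa_a\,d\nu$. An $h$-orthogonal projection $\pi$ of rank $d$ satisfies $\tr(\pi K^h)\le\kappa_1+\dots+\kappa_d$. By Proposition \ref{prop:deg}, the concave polygon with slopes $\bar\kappa_a$ therefore lies above $\HN$. That is,
\begin{equation}\label{eq:major}
\mu_1+\dots+\mu_d\le\bar\kappa_1+\dots+\bar\kappa_d\quad(1\le d\le r),
\end{equation}
with equality for $d=r$. In particular $\bar\kappa_1\ge\mu_1$ and $\bar\kappa_r\le\mu_r$, which gives the inequality $\ge$ in (2). The majorization inequality for convex functions and Jensen's inequality give
\[
\sum_a|\mu_a|^p\le\sum_a|\bar\kappa_a|^p\le\int_M\tr|K^h|^p\,d\nu ,
\]
which is the inequality $\ge$ in (3).

\subsubsection{Sharpness}
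If $V$ has an $\alpha$-Hermitian-Einstein metric, then all $\mu_a=\lambda$, and (2)--(4) are immediate. Otherwise use the sequence of Proposition \ref{prop:limit}. The eigenvalues of $K_i$ converge boundedly almost everywhere to the constant eigenvalues of $\lambda-\tau u$. Let $Q$ be the concave polygon starting at the origin with these constants as slopes.

Passing to the limit in \eqref{eq:major} gives $\HN\le Q$, with the same endpoints. Every interior vertex of $Q$ has the form $(\rk E_k,\tr((\lambda-\tau u)\pi_k))$. By \eqref{eq:lower}, it lies on or below $\HN$. Since $\HN$ is concave, $\HN=Q$. So $\lambda-\tau u$ has eigenvalues $\mu_1,\dots,\mu_r$, which proves (3). Also,
\[
\max_M\|K_i-\lambda\|_{op}=\varepsilon_il_i\longrightarrow\tau=\tau\max\{-t_1,t_m\}=\max\{\mu_1-\lambda,\lambda-\mu_r\},
\]
which proves (2).

\subsubsection{The filtration}
If $\tau=0$, the only vertices are the endpoints, and (4) is clear. If $\tau>0$, the nested subbundles $E_k$ attain the interior vertices. Let $E$ be any weak subbundle with the same rank $d$ and the same degree as $E_k$. Let $\sigma_i$ be its $h_i$-orthogonal projection, and set
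\[
e_i=\kappa_1(h_i)+\dots+\kappa_d(h_i)-\tr(\sigma_iK_i)\ge0 .
\]
By Proposition \ref{prop:deg}, $\int\tr(\sigma_iK_i)\,d\nu\ge\deg_\alpha E=\mu_1+\dots+\mu_d$. So $e_i\to0$ in $L^1$, and almost everywhere along a subsequence.

Fix a point $x$ at which $e_i\to0$ and $u_i\to u$. The projections $p_i^\pm$ of Step III are orthogonal for both $h_0$ and $h_i$. For large $i$, the projection $p_i^-$ corresponds to the $d$ largest eigenvalues of $K_i$. These exceed the others by at least $\gamma=\tau(t_{k+1}-t_k)/2$. Hence $e_i\ge\gamma\tr(\sigma_ip_i^+)$, and so $\tr(\sigma_ip_i^+)\to0$. It follows that
\[
|p_i^+v|_{h_i}\le o(1)\,|p_i^-v|_{h_i}\qquad(v\in E_x).
\]
We have $h_i\ge e^{l_ic}h_0$ on the image of $p_i^+$, and $h_i\le e^{l_ic}h_0$ on the image of $p_i^-$. The same inequality therefore holds for the norms of $h_0$. In the limit, $(1-\pi_k)v=0$. Thus $E=E_k$ almost everywhere. This proves (4) and completes the proof of Theorem \ref{thm:main}. \qed

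\end{document}
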